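\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\kbar{\bar\kappa}
\def\O{\mathcal O}
\def\pp{\mathbb P}
\def\qq{\mathbb Q}
\def\zz{\mathbb Z}
\def\Af{\mathbb A}
\def\Gm{\mathbb G_m}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\cE{\mathcal E}
\def\cW{\mathcal W}
\def\cL{\mathcal L}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Integral points on complements of plane curves\\ of logarithmic Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a plane curve whose complement has logarithmic Kodaira dimension one. Campana's conjecture predicts that integral points on $\pp^2\setminus D$ are potentially dense exactly when the associated pencil has weight at most $2$. Levin and Yasufuku deduced necessity from the $abc$ conjecture and proved sufficiency for some explicit curves. We prove sufficiency, unconditionally, whenever the weight is less than $2$, for all irreducible curves of degree other than $18$ and $30$, and for all unions of a line and an irreducible curve. The main step is to show that, for coprime polynomials $F$ and $G$, the value $G(x)$ is congruent to a unit modulo $F(x)$ for infinitely many $x$ in a suitable ring of $S$-integers.
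\end{abstract}

\section{Introduction}

We study when the complement of a plane curve acquires a Zariski-dense set of integral points over some ring of $S$-integers. In dimension one, potential density is decided by the theorems of Siegel and Faltings. In general, Campana \cite{Cam} conjectures that it holds exactly for the varieties that he calls special.

Let $D\subset\pp^2$ be a reduced curve over $\overline\qq$ and let $V=\pp^2\setminus D$. Levin and Yasufuku \cite{LY} settled the question when the logarithmic Kodaira dimension $\kbar(V)$ is $-\infty$ or $0$, and the case $\kbar(V)=2$ is the subject of the Lang--Vojta conjecture. If $\kbar(V)=1$, then $V$ has a canonical $\Gm$-fibration over $\pp^1$. Its multiple and empty fibers determine the \emph{type} and the \emph{Campana weight} $\wt(D)$, recalled in Section 2, and the conjecture takes the following form.

\begin{conjecture}[Campana]\label{conj}
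If $\kbar(V)=1$, then integral points on $V$ are potentially dense if and only if $\wt(D)\le2$.
\end{conjecture}

The ``only if'' part follows from the $abc$ conjecture for number fields \cite[Theorem 4]{LY}. It contains an open case of the orbifold Mordell conjecture, as Bartsch and Javanpeykar \cite{BJ} have shown. For the ``if'' part, Levin and Yasufuku mainly use a curve isomorphic to $\Af^1$ or $\Gm$ that is transverse to the fibration, in the spirit of Beukers \cite{Beu} and Hassett--Tschinkel \cite{HT}. This treats several explicit families. It leaves open the curves for which no classification is available, as well as a list of cuspidal curves, quintics, and unions of a line and a curve \cite[Section 5.3]{LY}.

Our main result is unconditional, and it settles every case on that list. We write $e$ for the topological Euler characteristic.

\begin{theorem}\label{main}
Suppose that $\kbar(V)=1$ and $\wt(D)\le 2$. Then integral points on $V$ are potentially dense in each of the following cases:
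\begin{itemize}
\item[(a)] $\wt(D)<2$;
\item[(b)] $D$ is irreducible and is not of type $(2,3,6)$;
\item[(c)] $D$ is of type $(\infty,\infty)$ and $e(V)\le1$;
\item[(d)] $D$ is the union of a line and an irreducible curve.
\end{itemize}
Moreover, an irreducible curve of type $(2,3,6)$ has degree $18$ or $30$ and is not cuspidal.
\end{theorem}

\begin{corollary}
Assume the $abc$ conjecture. Then Conjecture \ref{conj} holds for all irreducible curves of degree other than $18$ and $30$, for all rational cuspidal curves, and for all unions of a line and an irreducible curve.
\end{corollary}

We do not prove all of the ``if'' part. The cases that remain have weight exactly $2$; see Section 8. Part (a) is an instance of a result in any dimension.

\begin{theorem}\label{torus}
Let $V$ be a smooth quasi-projective variety over $\overline\qq$, and let $f:V\to\pp^1$ be a morphism whose generic fiber is isomorphic to $\Gm^s$ over $\overline\qq(\pp^1)$. If $\wt(f)<2$, then integral points on $V$ are potentially dense.
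\end{theorem}

Here $f$ may have an empty fiber, multiple fibers, and any number of other degenerate fibers. A degenerate fiber imposes a congruence on the units that parametrize the other fibers. Thus Theorem \ref{torus} comes down to the following statement.

\begin{theorem}\label{units}
Let $F\in\overline\qq[x]$ be nonzero, and let $G_1,\ldots,G_s\in\overline\qq[x]$ be coprime to $F$. There exist a number field $K$ and a finite set of places $S$ such that, for infinitely many $x\in\O_{K,S}$, each $G_j(x)$ is congruent modulo $F(x)$ to an element of $\O_{K,S}^*$.
\end{theorem}

There are two obstacles to proving this. First, if $x^2$ divides $F$ and $G=1+x$, then every prime dividing the value $x$ exactly once must be non-Wieferich for some unit. The infinitude of non-Wieferich primes to base $2$ was proved only recently, by Bachmann \cite{Bac} with a determinant method of Matsusaka, and a positive proportion is obtained in \cite{Third}. We need a proportion close to $1$, but may use many bases. We obtain it from a determinant whose nonvanishing is proved in the manner of Shidlovsky's lemma.

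Second, we must control all the prime factors of $F(x)$ at once. We arrange that each linear factor of $F(x)$ is a prime times a small cofactor. To do so we apply the multidimensional Szemer\'edi theorem inside a sifted set, and absorb the common difference into $S$. The use of several generators, together with restrictions on the factors of $p-1$, goes back to the work of Gupta and Murty \cite{GM} on Artin's conjecture.

Section 2 fixes notation. Theorem \ref{units} is proved in Section 3 and Theorem \ref{torus} in Section 4. Section 5 treats the geometry of the pencils, and Section 6 completes the proof of Theorem \ref{main}. The last two sections contain examples and open questions.

\section{Definitions and Notation}

Varieties are defined over $\overline\qq$. Integral points on a variety are \emph{potentially dense} if some model of finite type over some ring $\O_{K,S}$ has a Zariski-dense set of $\O_{K,S}$-points. This property passes to the target of a dominant morphism.

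\begin{definition}
Let $V$ be smooth and let $f:V\to\pp^1$ be a dominant morphism. For $P\in\pp^1$, let $m(P)$ be the least multiplicity of a component of $f^*P$, with $m(P)=\infty$ if the fiber is empty. The \emph{type} of $f$ is the list of the values $m(P)>1$, and its \emph{Campana weight} is
\[
\wt(f)=\sum_P\left(1-\frac1{m(P)}\right).
\]
\end{definition}

Suppose that $V=\pp^2\setminus D$ and $\kbar(V)=1$. By Kawamata \cite{Kaw}, the logarithmic Iitaka fibration is a morphism $f:V\to\pp^1$ with general fiber $\Gm$, and it is the only such fibration of $V$. It is given by a pencil $\Lambda$ whose base points lie on $D$. The type and weight of $D$ are those of $f$. In the language of \cite{LY}, $\wt(D)$ is the Campana weight of $(D,\Lambda)$.

We write $N$ for the absolute norm, and $p,\ell$ for rational primes. Besides Chebotarev's theorem and the Brun--Titchmarsh inequality, we use the following result, in which $e_1,\ldots,e_k$ is the standard basis of $\zz^k$.

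\begin{theorem}[Furstenberg--Katznelson \cite{FK}]\label{FK}
For $k\ge1$ and $\theta>0$ there is an integer $B$ such that every subset of $\{1,\ldots,B\}^k$ with at least $\theta B^k$ elements contains a configuration $\mathbf j,\mathbf j+ye_1,\ldots,\mathbf j+ye_k$ with $1\le y\le B$.
\end{theorem}

\section{Units in residue classes}

\subsection{Wieferich primes}

Let $\cW_Q$ be the set of primes $p$ such that $a^p\equiv a\pmod{p^2}$ for all $1\le a\le Q$.

\begin{lemma}\label{wief}
For every $\epsilon>0$ there is a $Q$ such that $\sum_{p\in\cW_Q,\,p\le X}\log p\le\epsilon X$ for all large $X$.
\end{lemma}

\begin{proof}
Fix $r\ge2$, and put $I=\{2,\ldots,r+1\}$ and $Q=(r+1)^2$. Let $n>\max(6r,Q)$ and $m=4n$. For integers $u\ge2$ and $0<x<m$, put
\[
g_u(x)=\sum_{x<i<m}\frac{u^i}{i-x}+\sum_{0<i<x}\frac{u^{i+1}}{i-x}.
\]
Shifting the index gives, for $0<x<m-1$,
\begin{equation}\label{rec}
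g_u(x+1)=ug_u(x)+\rho_u(x),\qquad \rho_u(t)=\frac{u^m}{t-m+1}-\frac{u^2}{t}.
\end{equation}
Consider the matrix
\[
\mathcal M=\left(\frac{g_{ab}(x)-g_{ab}(y)}{x-y}\right),
\]
with rows indexed by $a\in I$, $n<y<m$, and columns indexed by $b\in I$, $1\le x\le n$.

\emph{Step 1: $\mathcal M$ has rank $rn$ over $\qq$.} Suppose that $(c_{b,x})$ is a nonzero vector in its kernel. Put
\[
R_b(t)=\sum_x\frac{c_{b,x}}{t-x},\qquad T_a(t)=-\sum_{b,x}\frac{c_{b,x}\,g_{ab}(x)}{t-x}.
\]
Let $J=\{b:R_b\ne0\}$ and $v=(R,T)\in\qq(t)^J\oplus\qq(t)^I$. Then
\[
E_{a,y}(v):=\sum_{b\in J}R_b(y)g_{ab}(y)+T_a(y)=0\qquad(a\in I,\ n<y<m).
\]
Define a semilinear operator $\sigma$ on $\qq(t)^J\oplus\qq(t)^I$ by
\[
(\sigma R)_b=bR_b(t+1),\qquad(\sigma T)_a=\frac1a\Big(T_a(t+1)+\sum_bR_b(t+1)\rho_{ab}(t)\Big).
\]
By \eqref{rec}, $aE_{a,y}\circ\sigma=E_{a,y+1}$.

We claim that the $\qq(t)$-span $\mathcal N$ of the vectors $\sigma^jv$ is the whole space. If $h_i$ are nonzero rational functions and $c_i$ are distinct constants, then $\det(c_i^jh_i(t+j))\ne0$, as one sees by dividing by $\prod h_i(t)$ and letting $t\to\infty$. Hence $\mathcal N$ projects onto $\qq(t)^J$.

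Fix $a$. If $\mathcal N$ did not project onto the coordinates $(R,T_a)$, its image would be a $\sigma$-stable graph $T_a=-\sum h_bR_b$. Stability gives $h_b(t+1)-uh_b(t)=\rho_u(t)$ with $u=ab$. The functional $h\mapsto\sum_{i\in\zz}u^{-i}\operatorname{res}_{t=i}h$ kills the left side and sends $\rho_u$ to $u-u^2\ne0$, a contradiction. So for each $a$ the space $\mathcal N$ contains a vector with $R=0$ and $T_a\neq0$. A general combination of these has $R=0$ and all $T_a\ne0$. By the same determinant, its iterates span $\qq(t)^I$. This proves the claim.

Let $\nu=|J|+r\le2r$. The claim shows that $\det(v,\sigma v,\ldots,\sigma^{\nu-1}v)\ne0$. The entries of $\sigma^jv$ vanish at infinity and have the common denominator
\[
\prod_{x=1}^n(t+j-x)\prod_{0\le i<j}(t+i)(t+i-m+1).
\]
So the numerator of the determinant has degree at most $\nu(n+\nu)$. At each integer $y$ with $n<y\le m-\nu$, all columns are regular and are killed by the $r$ independent forms $E_{a,y}$. The determinant therefore vanishes there to order at least $r$. Thus $r(3n-2r)\le2r(n+2r)$, contradicting $n>6r$.

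\emph{Step 2: reduction modulo $p$.} Let $p\in\cW_Q$ with $p>m$, and let $u=ab$. Then
\[
\sum_{i=1}^{p-1}\frac{u^i}{i}\equiv\frac{1-u^p-(1-u)^p}{p}\equiv0\pmod p.
\]
Multiplying by $u^x$ and using $u^{i+p}\equiv u^{i+1}$, we get $g_u(x)\equiv-\sum_{i=m}^pu^i/(i-x)$. The entries of $\mathcal M$ are therefore congruent to
\[
-\sum_{i=m}^p\frac{a^i}{i-y}\cdot\frac{b^i}{i-x},
\]
and $\mathcal M$ has rank at most $p$ modulo $p$.

The matrix $\operatorname{lcm}(1,\ldots,m)^2\mathcal M$ has integer entries of size $e^{O(n\log r)}$. By Step 1 it has a nonzero minor of order $rn$, whose size is $e^{O(rn^2\log r)}$. Each $p\in\cW_Q$ with $m<p\le rn/2$ divides this minor at least $rn/2$ times. Hence
\[
\sum_{p\in\cW_Q,\ p\le rn/2}\log p\ll n\log r
\]
with an absolute constant. It remains to take $r$ large.
\end{proof}

\subsection{A sieve lemma}

Let $K$ be a totally imaginary number field of degree $n$, and let $\cL\subset\O_K$ have $\kappa$ elements. Let $W$ be the product of the primes up to $z$, let $M$ be a multiple of $W$, and let $\xi_0\in\O_K$ be such that $\xi_0+W\lambda$ is prime to $M$ for every $\lambda\in\cL$. Fix a nonzero smooth function $\Phi\ge0$ on $K\otimes\mathbb R$ with compact support in $\{1<N<2\}$.

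For $H$ large, consider the $\xi\equiv\xi_0\pmod M$ such that no $\xi+W\lambda$ has a prime ideal factor of norm less than $H^\delta$. Give such a $\xi$ the mass $\Phi(\xi/H^{1/n})$, and let $\mathbf P$ be the resulting probability measure. The next lemma is a form of the fundamental lemma of the sieve. We include the proof, by the Brun--Hooley method \cite{FH}, because it is essential that $\delta$ be independent of $K$.

\begin{lemma}\label{sieve}
For $0<\eta<1$ there is a $\delta=\delta(\kappa,\eta)\in(0,\eta)$ with the following property. Let $z\ge z_0(K,\cL)$ and let $H$ be large. Then the total mass is $\gg H/(\log H)^\kappa$. If $\fa$ is an ideal prime to $M$ with $N\fa\le H^{1-\eta}$, having $\omega$ prime factors of norm less than $H^\delta$, then for every $a\in\O_K$,
\[
\mathbf P(\xi\equiv a\bmod\fa)\le\frac{2^{\omega+1}}{N\fa}.
\]
If $\omega=0$, this probability is also at least $1/(2N\fa)$.
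\end{lemma}

\begin{proof}
Take $z_0\ge2\kappa$ larger than the norms of the differences of elements of $\cL$, and so large that $\sum_{y\le N\fp\le y^2}1/N\fp\le1$ for all $y\ge z_0$. Each $\fp\nmid M$ excludes exactly $\kappa$ classes.

For $j\ge1$, let the $j$th block consist of the $\fp\nmid M\fa$ with $H^{\delta2^{-j}}\le N\fp<H^{\delta2^{1-j}}$. Let $X_j$ count the primes in this block that divide $\prod_\lambda(\xi+W\lambda)$. For an integer $h\geq1$, put
\[
U_j=\sum_{i=0}^{2hj}(-1)^i\binom{X_j}{i},\qquad E_j=\binom{X_j}{2hj+1}.
\]
Since $1_{X_j=0}\le U_j\le1_{X_j=0}+E_j$, we have
\begin{equation}\label{BH}
\prod_jU_j-\sum_jE_j\prod_{i\ne j}U_i\ \le\ \prod_j1_{X_j=0}\ \le\ \prod_jU_j.
\end{equation}
For uniformly distributed residues the blocks are independent. The mean $V_j$ of $1_{X_j=0}$ is at least $e^{-2\kappa}$, and the mean of $E_j$ is at most $\kappa^{2hj+1}/(2hj+1)!$. So for some $h=h(\kappa)$, the means of both outer terms of \eqref{BH} lie between $0.9\prod V_j$ and $1.1\prod V_j$.

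These terms involve $H^{O(1)}$ congruence conditions, to moduli of norm at most $H^{(8h+2)\delta}$. Take $\delta=\eta/(20h)$. After including the conditions modulo $M$ and $\fa$, every modulus $\mathfrak b$ has norm $O(H^{1-\eta/2})$. The nonzero vectors of the lattice dual to $\mathfrak b$ have length $\gg N\mathfrak b^{-1/n}$. By Poisson summation, each class modulo $\mathfrak b$ therefore has mass $c_\Phi H/N\mathfrak b+O(H^{-A})$ for every $A$.

It follows that the sifted class $a\bmod\fa$ is either excluded by a prime factor of $\fa$, or has mass between $0.8$ and $1.2$ times $c_\Phi H\prod V_j/N(M\fa)$. The lemma follows by comparison with $\fa=(1)$ and from Mertens' theorem.
\end{proof}

\subsection{Values with independent prime factors}

\begin{proposition}\label{good}
Let $\alpha_1,\ldots,\alpha_k$ be distinct integers of a number field $K_0$. There exist a finite extension $K/K_0$, positive integers $B,L,Q,W$, a number $\delta>0$, and a finitely generated group $\Gamma\subset\qq^*$ with the following property. For all large $H$ there are $\xi'\in\O_K$ and $1\le y\le B$ such that the prime ideal factors $\fp$ of the nonzero number $\prod_i(\xi'+Wy\alpha_i)$, listed with multiplicity, form a nonempty list satisfying:
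\begin{itemize}
\item[(i)] each $N\fp$ is a prime number, is at least $H^\delta$, and is not in $\cW_Q$;
\item[(ii)] no prime $\ell>L$ divides $N\fp(N\fp-1)$ for two entries of the list;
\item[(iii)] for each prime $\ell\le L$, the map $\Gamma\to\prod_\fp(\O_K/\fp)^*\otimes\zz/\ell$ is onto.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the constants.} The order of the choices matters. Put $\eta=1/(8k)$, and take $B$ from Theorem \ref{FK} with $\theta=\eta/8$. Put $c=\eta/(8B^{k+1})$. For $\mathbf j\in\{1,\ldots,B\}^k$ let $\lambda(\mathbf j)=\sum j_i\alpha_i$, and let $\cL$ be the set of these numbers. Take $\delta$ from Lemma \ref{sieve}, with $\kappa=|\cL|$. Put
\[
t=k+\lceil1/\delta\rceil,\qquad C=2\sum_{R\le t}k^R\big(1+\log(1/\delta)\big)^R.
\]
Choose $L\ge3$ larger than the primes ramified in $K_0$, and then $r\ge\kappa$, so that
\[
Ct^2/(L-1)<c/5,\qquad CL^{t+1}2^{-r}<c/5.
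\]
Only now do we fix the field: $K=K_0(\mu_{L!})$, of degree $n\geq2$. Primes $\ell>L$ are unramified in $K$. Take $Q$ from Lemma \ref{wief}, with $\epsilon$ so small that $Ctn\epsilon<c/5$. Finally let $z\ge L$ be large in terms of all these data, and let $W=\prod_{p\le z}p$.

Choose distinct primes $s_\lambda>z$, for $\lambda\in\cL$, that split completely in $K$. By the Chinese remainder theorem there is a $\xi_0\in\O_K$ prime to $W$ such that:
\begin{itemize}
\item $N\xi_0\not\equiv1\pmod\ell$ for $L<\ell\le z$;
\item $s_\lambda$ divides $N(\xi_0+W\lambda)$, and divides $N_0=\prod_{\mu\in\cL}N(\xi_0+W\mu)$ exactly once.
\end{itemize}
By Dirichlet's theorem we can choose $r$ distinct primes $g>N_0$ so that, for each $\lambda$, one of them, say $g_\lambda$, is a primitive root modulo $s_\lambda$ and is $1$ modulo $N_0/s_\lambda$. Let $\Gamma$ be the group that these $r$ primes generate. For $\ell\le L$, the $\ell$th power residue symbols satisfy
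\begin{equation}\label{diag}
\left(\frac{g_\lambda}{\xi_0+W\mu}\right)_{\!\ell}\ne1\quad\Longleftrightarrow\quad\mu=\lambda.
\end{equation}
Let $M$ be a large power of $W\prod g$. By Artin reciprocity, $(g/a)_\ell$ then depends only on $a\bmod M$, for $a$ prime to $M$. Note also that
\begin{equation}\label{not1}
N(\xi_0+W\lambda)\not\equiv0,1\pmod\ell\qquad\text{for }\ell\mid M,\ \ell>L.
\end{equation}
We use the measure $\mathbf P$ attached to these data and let $H\to\infty$.

\emph{Step 2: large prime factors.} Let $\mathcal P$ be the set of prime ideals whose norm is a prime in $(H^{1-2\eta},H^{1-\eta}]$ outside $\cW_Q$. By Lemma \ref{wief} and partial summation, $\sum_{\fp\in\mathcal P}1/N\fp\ge\eta/2$. Each $\xi+W\lambda$ has norm between $H/2$ and $3H$, so it has at most one factor in $\mathcal P$. By Lemma \ref{sieve}, it has one with probability at least $\eta/4$.

Hence, with probability at least $\eta/8$, the number $\xi+W\lambda(\mathbf j)$ has such a factor for at least $\eta B^k/8$ indices $\mathbf j$. By Theorem \ref{FK} there are $\mathbf j$ and $y$, which we fix, such that the following event $\mathcal C$ has probability at least $c$: each of the numbers
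\[
\xi_i=\xi+W\lambda(\mathbf j)+Wy\alpha_i\qquad(1\le i\le k)
\]
has a factor $\fp_i\in\mathcal P$. We will show that the part of $\mathcal C$ on which one of (i)--(iii) fails, for $\xi'=\xi+W\lambda(\mathbf j)$, has probability at most $4c/5+o(1)$.

On $\mathcal C$, write $(\xi_i)=\fp_i\fm_i$. The $\fm_i$ are nontrivial. They are pairwise coprime, because the differences $\xi_i-\xi_j$ are bounded and nonzero. Their product $\fa$ has norm $O(H^{1/4})$. Write $\fa=\fq_1\cdots\fq_R$, so that $k+R\le t$. By a \emph{pattern} we mean the number $R$ together with the assignment of each $\fq_\nu$ to its $\fm_i$. A pattern and a tuple $(\fq_\nu)$ determine $\xi\bmod\fa$, so they occur with probability at most $2/N\fa$.

Let $\mathbf P'$ be the measure under which the $\fq_\nu$ are independent primes with $H^\delta\le N\fq\le H$, each chosen with probability proportional to $1/N\fq$. The sum of $1/N\fq$ over this range is $\log(1/\delta)+o(1)$. So for any property $\mathcal B$ of patterns and tuples,
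\begin{equation}\label{dom}
\mathbf P(\mathcal C\cap\mathcal B)\le C\max_{\text{patterns}}\mathbf P'(\mathcal B).
\end{equation}
By Chebotarev's theorem, the Frobenius elements of the $\fq_\nu$ in a fixed abelian extension of $K$ become uniform under $\mathbf P'$ as $H\to\infty$.

\emph{Step 3: conditions (i) and (iii).} Under $\mathbf P'$, a given $\fq_\nu$ violates (i) with probability at most $n\epsilon+o(1)$. So the failure of (i) costs at most $c/5+o(1)$.

Suppose that (iii) fails for $\ell$. Then a nontrivial product of powers of the symbols $(\cdot/\fp_i)_\ell$ and $(\cdot/\fq_\nu)_\ell$ is trivial on $\Gamma$. Equivalently, there are $a_i,b_\nu\in\zz/\ell$, not all zero, with
\[
\prod_i\left(\frac g{\xi_i}\right)_{\!\ell}^{a_i}\prod_\nu\left(\frac g{\fq_\nu}\right)_{\!\ell}^{b_\nu}=1\qquad\text{for all }g\in\Gamma.
\]
The first product does not depend on $\xi$. By \eqref{diag}, some $b_\nu$ is nonzero. Since $[K(\Gamma^{1/\ell}):K]=\ell^r$, each such relation has $\mathbf P'$-probability $\ell^{-r}+o(1)$. There are at most $L^{t+1}$ relations to consider, so the failure of (iii) costs at most $c/5+o(1)$.

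From now on we assume (i). We treat (ii) in three ranges, with $Z=(\log H)^{\kappa+2}$. For $\ell\le Z$, no $N\fp$ is divisible by $\ell$, and
\begin{equation}\label{cong}
\ell\mid N\fp_i-1\quad\Longleftrightarrow\quad N\xi_i\equiv N\fm_i\pmod\ell.
\end{equation}

\emph{Step 4: primes $\ell>L$ dividing $M$.} Here $N\xi_i\bmod\ell$ is fixed, while under $\mathbf P'$ the $N\fq_\nu$ become independent and uniform in $\mathbb F_\ell^*$. Any two of the conditions $N\fq_\nu\equiv1$ and $N\fm_i\equiv N\xi_i$ are independent, unless $\fm_i=\fq_\nu$. In that case they are incompatible by \eqref{not1}. So this range costs at most $Ct^2\sum_{\ell>L}(\ell-1)^{-2}+o(1)\le c/5+o(1)$.

\emph{Step 5: primes $\ell\le Z$ not dividing $M$.} These exceed $z$. By Brun--Titchmarsh, $N\fq_\nu$ is a prime $\equiv1\pmod\ell$ with $\mathbf P'$-probability $O(1/\ell)$.

Fix the tuple. In suitable coordinates $x_\tau$ on $\O_K\otimes\overline{\mathbb F}_\ell$, condition \eqref{cong} has the form $\prod_\tau(x_\tau+a_{i\tau})=c_i$ with $c_i\ne0$. These hypersurfaces are irreducible, and they are distinct for distinct $i$ because $\xi_i\not\equiv\xi_j\pmod\ell$. So one condition leaves $O(\ell^{n-1})$ classes of $\xi$ modulo $\ell$, and two conditions leave $O(\ell^{n-2})$.

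Now apply Lemma \ref{sieve} with the modulus $\ell\fa$, and sum over tuples as in \eqref{dom}. Each $\ell$ costs $O(\ell^{-2})$, with a constant depending only on $k,\delta,n$. The total is $O(1/z)$, which is less than $c/5$ by the choice of $z$.

\emph{Step 6: primes $\ell>Z$.} Trivially $\mathbf P'(\ell\mid N\fq_\nu(N\fq_\nu-1))\ll(\log H)/\ell$. So a failure of (ii) involving two of the $\fq_\nu$ costs $O((\log H)^2/Z)=o(1)$. In particular we may assume that $N\fa$ is squarefree. For the failures involving some $\fp_i$, we use a version of Ekedahl's sieve \cite{Eke}.

Fix the pattern and the tuple, and put $U=(H/N\fa)^{1/n}$. By finiteness of the class number and the unit theorem, $\fa$ has a $\zz$-basis whose elements have size $O(N\fa^{1/n})$, and in which the elements of size $O(H^{1/n})$ have coordinates $O(U)$. Let $v$ be the first basis vector. The relevant $\xi$ lie on $O(U^{n-1})$ lines $\xi^*+Tv$, with $T\in\zz$ and $T=O(U)$. On each line, $P_i=N\xi_i/N\fm_i$ is a polynomial in $\zz[T]$. On $\mathcal C$ its value is the prime $N\fp_i$.

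We claim that $P_i-1$ is not the zero polynomial modulo any $\ell>Z$. Let $\mu$ generate $\fm_i$ at the primes above $\ell$. The norm of $v/\mu$ is divisible by $\ell$ at most once, so $v/\mu\not\equiv0\pmod\ell$. Up to a unit we have $P_i=N(\xi_i/\mu)$. Over $\overline{\mathbb F}_\ell$ this is a product of polynomials of degree at most one, not all constant. So $P_i\bmod\ell$ is zero or nonconstant, which proves the claim. Thus a given $\ell>Z$ divides $P_i-1$ at only $O(U/Z)$ points of each line.

If $\ell$ divides both $N\fq_\nu(N\fq_\nu-1)$ and $P_i(P_i-1)$, then $\ell\mid P_i-1$, since $\ell\le N\fq_\nu<P_i$. There are $O(\log H)$ possibilities for $\ell$.

If $\ell$ divides both $P_i(P_i-1)$ and $P_j(P_j-1)$, then it divides their resultant with respect to $T$. This is an integer of size $H^{O(1)}$ depending only on the line. As polynomials in $\xi$, the two expressions are coprime, by the description in Step 5 taken over $\mathbb C$. Their leading coefficients in $T$ are nonzero constants. So the resultant is a nonzero polynomial in $\xi$ of bounded degree, and so is $P_i-P_j$. Discard the $O(U^{n-1})$ points where either vanishes. On each remaining line there are $O(\log H)$ possibilities for $\ell$, and $\ell$ must divide $P_i-1$ or $P_j-1$.

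In all, we discard
\[
O\left(\frac{U^n\log H}Z\right)=O\left(\frac H{N\fa\,(\log H)^{\kappa+1}}\right)
\]
points for each tuple. The sum of $1/N\fa$ over all tuples is bounded, and the total mass is $\gg H/(\log H)^\kappa$. So this range costs $o(1)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{units}]
We may assume that $F$ is nonconstant. After scaling $x$ and replacing $F$ by a multiple, we may take $F=\prod_{i=1}^k(x+\alpha_i)^e$ with distinct algebraic integers $\alpha_i$. Let $K_0$ contain the $\alpha_i$ and all coefficients, and apply Proposition \ref{good}. Choose $S$ so that the $G_j$ have $S$-integral coefficients, and so that $\O_{K,S}^*$ contains $\Gamma$, $W$, $B!$, $Q!$ and all $G_j(-\alpha_i)$.

Put $x=\xi'/(Wy)\in\O_{K,S}$. By (i), this gives infinitely many $x$ as $H\to\infty$. By (ii) the primes $\fp$ are distinct, so for large $H$,
\[
A=(\O_{K,S}/F(x))^*=\prod_\fp(\O_K/\fp^e)^*,\qquad\O_K/\fp^e\cong\zz/(N\fp)^e.
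\]
If $\fp\mid x+\alpha_i$, then $G_j(x)\equiv G_j(-\alpha_i)\pmod\fp$. So $G_j(x)\in A$. It suffices to show that each $\ell$-primary component of $G_j(x)$ lies in the image of $\O_{K,S}^*$.

For $\ell\le L$, the image contains the whole $\ell$-primary part of $A$, by (iii). For $\ell>L$, this part comes from at most one $\fp$, by (ii); say $\fp\mid x+\alpha_i$. If $\ell\mid N\fp-1$, then $G_j(x)$ has the same $\ell$-primary component as the unit $G_j(-\alpha_i)$. If $\ell=N\fp$, then by (i) the $\ell$-primary part is generated by $a^{\ell-1}$ for some $a\le Q$.
\end{proof}

\subsection{One congruence over $\Gm$}

When $x$ itself must be a unit, we can handle one root of $F$. The use of a cyclic quotient $\O_{K,S}/(x-1)$ was proposed in \cite[Section 8]{LY}, under an unproved splitting hypothesis on $x-1$. A suitable choice of $x$ removes the hypothesis.

\begin{lemma}\label{one}
Let $e\ge1$, and let $G\in\overline\qq[x]$ satisfy $G(1)\ne0$. For suitable $K$ and $S$, there are infinitely many $x\in\O_{K,S}^*$ such that $G(x)$ is congruent to a unit modulo $(x-1)^e$.
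\end{lemma}

\begin{proof}
We may assume that $G(1)=1$. Let $K=\qq(\theta)$ contain the coefficients, with $\theta\ne0$. Choose an even integer $M$, divisible by the ramified primes, such that $R=\O_K[1/M]$ equals $\zz[1/M][\theta]$, $\theta\in R^*$, and $G\in R[x]$.

Take $x=2^j\theta\ne1$. Then $R=\zz[1/M][x]$, so $R/(x-1)$ is a quotient of $\zz[1/M]$. Hence the primes dividing $x-1$ have degree one and lie over distinct odd primes $p$. The kernel of $(R/(x-1)^e)^*\to(R/(x-1))^*$ is thus a product of groups $(1+p^a\zz_p)/(1+p^{ae}\zz_p)$, where $a$ is the valuation of $x-1$. These groups have coprime orders, and $x$ generates each of them. So $x$ generates the kernel, which contains $G(x)$.
\end{proof}

\section{Integral points on torus fibrations}

\begin{lemma}\label{transfer}
Let $V$ be smooth and quasi-projective, and let $f:V\to\pp^1$ have generic fiber $\Gm^s$. Let $C$ be $\Af^1$ or $\Gm$. Let $g:C\to\pp^1$ be a nonconstant morphism whose ramification index at every $c\in C$ is $m(g(c))$. Then there are a nonzero polynomial $F$, polynomials $G_1,\ldots,G_s$ coprime to $F$, and a dominant morphism to $V$ from
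\[
V'=\{(x,y)\in C\times\Af^s:\ G_j(x)+F(x)y_j\ne0\text{ for all }j\}.
\]
\end{lemma}

\begin{proof}
For some finite set $\Sigma\subset C$, the trivialization of the generic fiber gives a dominant morphism $\psi:(C\setminus\Sigma)\times\Gm^s\to V$ over $g$. Let $u=(u_j)$ be the coordinates on $\Gm^s$.

For $c\in\Sigma$, take a formal arc transverse to a component of multiplicity $m(g(c))$ of the fiber over $g(c)$, at a general point. After reparametrization, it is a lift $\gamma_c$ of $g$ over $\overline\qq[[x-c]]$. Its coordinates $u_j(\gamma_c)$ are nonzero Laurent series. After multiplying each $u_j$ by powers of the $x-c$, we may assume that they are all units in $\overline\qq[[x-c]]$. For $e$ large, put $F=\prod_{c\in\Sigma}(x-c)^e$ and choose $G_j\equiv u_j(\gamma_c)\pmod{(x-c)^e}$.

We check that $\psi(x,G+Fy)$ is regular along $x=c$. Take generators of the coordinate ring of an affine neighborhood of the center of $\gamma_c$. Each pulls back to a quotient $P(x,u)/Q(x,u)$ of polynomials, where $Q$ has some finite order $i$ along $\gamma_c$ and $P$ has order at least $i$. Let $e>i$ and substitute $u=G+Fy$. Then $P$ and $Q$ become divisible by $(x-c)^i$, and $Q/(x-c)^i$ is a nonzero constant on $x=c$.
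\end{proof}

Suppose that $x$ is an $S$-integral point of $C$ with $F(x)\ne0$, and that each $G_j(x)$ is congruent to a unit modulo $F(x)$. If $\O_{K,S}^*$ is infinite, then each of these classes contains infinitely many units. So integral points are dense in the fiber of $V'$ over $x$. Infinitely many such $x$ therefore give density on $V'$, and hence potential density on $V$.

\begin{proof}[Proof of Theorem \ref{torus}]
By Theorem \ref{units} and the preceding remark, it suffices to find $g$ as in Lemma \ref{transfer} with $C=\Af^1$. If at most two points have $m(P)>1$, we may assume that they are among $0$ and $\infty$, and that $m(0)<\infty$. Take $g=x^{m(0)}$. Otherwise the type is $(2,2,m)$ with $m<\infty$, or $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Take the restriction to $\Af^1$ of the quotient map of $\pp^1$ by the corresponding finite subgroup of $\mathrm{PGL}_2$.
\end{proof}

\section{Structure of the pencils}

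Let $V=\pp^2\setminus D$ with $\kbar(V)=1$, and let $d$ be the degree of $\Lambda$. Let $\pi:X\to\pp^2$ be the minimal resolution of the base points, with exceptional divisor $\cE$, and let $L$ be the pullback of a line. Then $f$ extends to a $\pp^1$-fibration of $X$. We use the following standard facts.
\begin{itemize}
\item The dual graph of $\cE$ is a forest. Each connected component of $\cE$ contains a $(-1)$-curve. Such a curve is horizontal, by minimality, and meets at most two other components of $\cE$.
\item A singular fiber is a tree of smooth rational curves, and can be contracted onto any component of multiplicity one. It contains a $(-1)$-curve, and if there is only one, then its multiplicity exceeds one. So a reduced irreducible member of $\Lambda$ gives a smooth fiber.
\item Two members of $\Lambda$ are never divisible by the same integer greater than $1$, since the general member is irreducible.
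\end{itemize}

\subsection{The two sections}

The first assertion below goes back to Kizuka's study \cite{Kiz} of rational functions of $\mathbb C^*$-type.

\begin{lemma}\label{split}
The horizontal part of $\pi^{-1}(D)$ consists of two sections $H_1$ and $H_2$, where $H_1$ is a $(-1)$-curve of $\cE$. In particular, the generic fiber of $V\to\pp^1$ is $\Gm$. If $H_2\not\subset\cE$, then every member of $\Lambda$ is irreducible. If $H_2\subset\cE$, then exactly one member is reducible, and it has two components.
\end{lemma}

\begin{proof}
Let $H_1$ be a $(-1)$-curve of $\cE$. The horizontal part has degree two over $\pp^1$. Suppose that it equals $H_1$. Then the class of a fiber has even intersection with every component of $\cE$. Write this class as $dL-\sum\mu_ie_i$, where the $e_i$ are the total exceptional classes. All $\mu_i$ are even, and $d^2=\sum\mu_i^2$, so the class is divisible by $2$. This is impossible, since the fibration has a section by Tsen's theorem.

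The Picard number of $X$ is one more than the number of components of $\cE$. It is also $2+\sum(n_P-1)$, where $n_P$ counts the components of the fiber over $P$. Comparing the two counts gives the remaining assertions.
\end{proof}

\subsection{Chains and twigs}

Blow up points of $H_1\cap H_2$, if there are any, until the sections are disjoint. The \emph{chain} of a fiber is the path of components joining $H_2$ to $H_1$. A connected component of the rest of the fiber is a \emph{twig}, and the chain component that it meets is its \emph{foot}. Let $u$ be a coordinate on the generic fiber with divisor $H_1-H_2$. A vertical curve $C$ of multiplicity $m_C$ has \emph{slope} $\varepsilon_C=\operatorname{ord}_C(u)/m_C$.

Contract a fiber onto the component meeting $H_1$. To recover it, first perform the blowups at nodes of the union of the fiber and the sections, and then the others. The first blowups create the chain, and are toric in $u$ and a local coordinate $t$ on the base. The others create the twigs. So the chain components correspond to the primitive vectors $(m_C,\operatorname{ord}_Cu)$. Their slopes increase strictly from $H_2$ to $H_1$, and $\varepsilon_C$ has denominator $m_C$. A twig component has the same slope as its foot.

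Call the fiber over $P$ \emph{toric} if some chain component meets $V$ and has multiplicity $m(P)$.

\begin{lemma}\label{toric}
\begin{itemize}
\item[(i)] At most $e(V)$ nonempty fibers of $V\to\pp^1$ are not toric.
\item[(ii)] Suppose that $D$ has type $(\infty,\infty)$ or $(\infty,2,2)$, and that all nonempty fibers are toric except possibly the one over $P_0$. For the second type, suppose also that $m(P_0)=2$. Then integral points on $V$ are potentially dense.
\end{itemize}
\end{lemma}

\begin{proof}
The boundary of $V$ is connected, and $V$ contains no complete curve. So a vertical component meeting $V$ cannot separate a part of its fiber from $H_1\cup H_2$. Hence a chain component meeting $V$ carries no twig, and its whole torus orbit $\Gm$ lies in $V$. Likewise, a twig component meeting $V$ gives a connected component $\Af^1$ of the fiber in $V$. Thus every fiber has $e\ge0$, and a nonempty fiber that is not toric has $e\ge1$. This proves (i).

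For (ii), use Lemma \ref{transfer} with $C=\Gm$ and $g=x$ or $g=x+1/x$, in coordinates for which $g(1)=P_0$. At a point $c\ne1$ of $\Sigma$, choose $\gamma_c$ through a chain component $T$ of multiplicity $m(g(c))$. Near $c$, and up to unit factors depending only on $x$, the normalized map $\psi$ is
\[
(x,u')\longmapsto(t,u)=\big((x-c)^{m_T},\ (x-c)^{\operatorname{ord}_Tu}\,u'\big).
\]
It extends to $\{c\}\times\Gm$ and sends this curve into the torus orbit of $T$, which lies in $V$. So no congruence is needed at $c$, and we may take $F=(x-1)^e$. Now apply Lemma \ref{one}.
\end{proof}

\subsection{Irreducible curves of weight two}

\begin{proposition}\label{irred}
Let $D$ be irreducible with $\wt(D)=2$. Then either $D$ has type $(\infty,2,2)$ and satisfies the hypothesis of Lemma \ref{toric}(ii), or $D$ has type $(2,3,6)$, has degree $18$ or $30$, and is not cuspidal.
\end{proposition}

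\begin{proof}
\emph{Step 1: two configurations.} If a member of $\Lambda$ has no reduced component, then $H_1$ meets its fiber in a component of $\cE$. So there are at most two such members. If $D$ were horizontal, this would give $\wt(D)<2$. Hence $H_2\subset\cE$, and there is one reducible member $R=m_1C_1+m_2C_2$. Note that at most one chain lies entirely in $\cE$, since $\cE$ has no cycles.

Case I: $D$ is the support of a member. The type is then $(\infty,2,2)$. The two members with $m(P)=2$ cannot both be irreducible. So they are $2E$ and $R$, with $m_2=2$ and $m_1\ge3$ odd. All other members are reduced and irreducible, so their fibers are toric. If $E$ or $C_2$ lies on its chain, we are done. So assume that both lie in twigs. Then $C_1$ lies on its chain.

Case II: $D=C_1$. All $m(P)$ are finite, so at least three exceed $1$. They come from $R$ and from two irreducible members with coprime multiplicities. So the type is $(2,3,6)$, with $m_2=6$. Since $H_1$ already meets two components of $\cE$, it meets the fiber of $R$ in $C_1$, and $m_1=1$.

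Suppose that both irreducible multiple members lie on their chains. Then $H_1$ and $H_2$ lie in different connected components of $\cE$. So $H_2$ is also a $(-1)$-curve, and it too meets $C_1$. The twig containing $C_2$ then has foot $C_1$, so it contains no component of $\cE$. This forces $m_2=1$, a contradiction. We may therefore write these two members as $m_GG$ and $m_EE$, with $G$ on its chain and $E$ in a twig.

In both cases $H_1$ meets two vertical components of $\cE$, so $H_1\cap H_2=\emptyset$ already on $X$. We write $d_1,d_2,d_E,d_G$ for the degrees of $C_1,C_2,E,G$.

\emph{Step 2: invariants of a twig.} Let $X\to Y$ contract the twigs. Let $C$ be $E$ or $C_2$, and suppose that it lies in a twig with foot $T$. It is the only $(-1)$-curve of that twig. So the twig comes from a sequence of blowups, each centered on the preceding exceptional curve, and $C$ is the last one. The last center is not a node of the fiber, since otherwise $C$ would cut off a vertical connected component of $\cE$.

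Let $\gamma$ be the image in $Y$ of a general germ transverse to $C$, and let $\nu_i$ be its multiplicities at the centers. Put
\[
\tau_C=\gamma\cdot T=\frac{m_C}{m_T},\qquad\sigma_C=\sum\nu_i^2,\qquad A_C=1+\sum\nu_i-\tau_C.
\]
Then $A_C$ is the log discrepancy of $C$ for $(Y,T)$, and $\sigma_C=\operatorname{ord}_C\gamma$. By inversion of adjunction, $(Y,T+\gamma/\tau_C)$ is log canonical at the first center. Hence
\begin{equation}\label{lc}
\sigma_C\le\tau_CA_C.
\end{equation}
Also, $A_C-1$ is the sum of the $\nu_i$ over the centers not lying on the strict transform of $T$. Since the last center is not a node, we obtain
\begin{equation}\label{small}
A_C=1\ \Rightarrow\ \tau_C=\sigma_C=1,\qquad A_C=2\ \Rightarrow\ \sigma_C=\tau_C+1.
\end{equation}
For $C$ on a chain, put $A_C=\sigma_C=0$. We abbreviate $A=A_{C_2}$ and $\sigma=\sigma_{C_2}$.

\emph{Step 3: two identities.} Take a coordinate $t$ on $\pp^1$ with its pole at a general point. The form $dt\wedge du/u$ has a double pole on the member $t=\infty$. It has order $A_C+m_C-1$ on each component $C$ of any other member. Therefore
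\begin{equation}\label{can}
\sum_C(A_C+m_C-1)\deg C=2d-3.
\end{equation}
Next, with $\Delta=|\varepsilon_{C_1}-\varepsilon_{C_2}|$, we claim that
\begin{equation}\label{quad}
\Delta\,m_1d_1\,m_2d_2=1+\sigma d_2^2+\sigma_Ed_E^2.
\end{equation}
Let $L_Y$ be the image of $L$ in $Y$. It has multiplicity $\nu_i\deg C$ at the centers above, so the right side is $L_Y^2$.

For the left side, we may assume by symmetry that $\varepsilon_{C_1}\ge\varepsilon_{C_2}$. Let $j\in\{1,2\}$. In each fiber of $Y$, mark the chain component having the same slope as the corresponding member of $\Lambda$, using $C_j$ for the member $R$. Put
\[
Z_j=H_1+\sum_T\max(\varepsilon_T-\varepsilon_{T'},0)\,m_TT,
\]
where $T'$ is the marked component in the fiber of $T$. Near an unmarked component, $Z_j$ is either zero or equal to $\operatorname{div}u$ minus a multiple of the fiber. So $Z_j$ is orthogonal to the unmarked components. It is also orthogonal to $H_2$, and it has degree one on fibers. Comparing intersections with $H_2$ and with the vertical curves gives $L_Y\equiv m_1d_1Z_1+m_2d_2Z_2$. Since $L_Y\cdot Z_1=0$ and $L_Y\cdot Z_2=\Delta m_1d_1$, we obtain \eqref{quad}.

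\emph{Step 4: Case I leads to a contradiction.} Write $b=d_2$. We have $2d_E=m_1d_1+2b$, so $d_1$ is even and $d_1<d_E$. Equation \eqref{can} reads
\[
d_1=3+(A_E-1)d_E+(A-1)b.
\]
Hence $A_E=\sigma_E=1$, $A\ge2$, and $b$ is odd. By \eqref{lc}, $\sigma\le2A$.

Now choose $t$ with divisor $R-2E$, and normalize $u$ to have no zero or pole on the other members. Then $t$ and $u$ generate the units of $\pp^2\setminus(C_1\cup C_2\cup E)$ modulo constants. So their divisors form a basis of the lattice orthogonal to $(d_1,b,d_E)$. The minor of this basis at $C_1,C_2$ is $\pm2m_1\Delta$, and the vector $(d_1,b,d_E)$ is primitive by \eqref{quad}. Hence $2m_1\Delta=d_E$, and $d_E$ is a root of
\[
\mu^2-d_1b\mu+1+\sigma b^2=0,\qquad d_1=3+(A-1)b.
\]
Both roots are positive integers. Since $d_E>d_1$, we have $b>1$. Since $b$ is odd and divides $\mu^2+1$, we have $b\ge5$.

Let $\mu$ be the smaller root. Then $\mu\le2(1+\sigma b^2)/(d_1b)<4A/(A-1)\le8$, and so
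\[
(\sigma-(A-1)\mu)\,b^2=3b\mu-\mu^2-1>0.
\]
Thus $(A-1)\mu<2A$, which gives $\mu\le3$. The divisibility by $b^2$ now forces $(\mu,b)=(2,5)$. Then $d_E=5d_1-2$ and $m_1d_1=10d_1-14$. So $d_1$ divides $14$, contradicting $d_1\equiv3\pmod5$.

\emph{Step 5: Case II.} Write $d=6n$, so that $d_1=6(n-d_2)$. The components meeting $H_1$ have integer slopes. These slopes sum to $1$, because $\operatorname{div}u\cdot H_1=0$ and $H_1^2=-1$. Let $y_G,y_E\ge0$ be the amounts by which $\varepsilon_G,\varepsilon_E$ fall short of these top slopes. Since $C_1$ meets $H_1$, the relation $\operatorname{div}u\cdot L=0$ gives
\[
6\Delta\,d_2=kn,\qquad k=6(1-y_G-y_E).
\]
Here $6\Delta$ is a positive integer. The denominator of $y_G$ is $m_G$, and that of $y_E$ is the multiplicity of the foot of $E$. As $k>0$, we get $k=1$ whenever $\tau_E=1$. Equations \eqref{can} and \eqref{quad} become
\begin{align*}
d_G-(A_E-1)d_E&=3+(A+5)d_2,\\
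6kn(n-d_2)&=1+\sigma d_2^2+\sigma_Ed_E^2.
\end{align*}
The second shows that $d_2$ is prime to $n$, so $d_2\mid k$.

If $m_E=2$, then $d_G=2n$ and $d_E=3n$. The first equation gives $A_E=1$. Then $k=1$ by \eqref{small}, and the second equation is impossible. So $m_E=3$, $d_G=3n$, $d_E=2n$, and $A_E\le2$.

Suppose that $A_E=2$. If $\tau_E=1$, then $k=1$ and $\sigma_E=2$, and the second equation is again impossible. If $\tau_E=3$, then $y_E=0$, $k=3$ and $\sigma_E=4$. The first equation gives $n=3+(A+5)d_2$, so $d_2\mid n$ and $d_2=1$. Then $A=n-8$ and $\sigma=2n^2-18n-1$. No $n$ satisfies $0\le\sigma\le6A$, so this contradicts \eqref{lc}.

Therefore $A_E=\sigma_E=k=d_2=1$. This gives $A=3n-8$ and $\sigma=2n^2-6n-1$. So $n\ge4$, and $C_2$ lies in a twig. Since $\Delta=n/6$, we have $\tau_{C_2}=\gcd(n,6)$, and \eqref{lc} reads
\[
2n^2-6n-1\le\gcd(n,6)\,(3n-8).
\]
Thus $n$ is $4$ or $6$, and $d_1$ is $18$ or $30$. Finally, $\cE$ is connected through the chain of $E$, and it meets $C_1$ in two points. So $D$ has two branches at the base point.
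\end{proof}

\section{Integral points on $\pp^2$}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemma \ref{split} and Theorem \ref{torus}. Part (b) and the last assertion follow from (a), Proposition \ref{irred} and Lemma \ref{toric}. Part (c) follows from the two parts of Lemma \ref{toric}.

For (d) we use Aoki's classification, as stated in \cite[Section 4.3]{LY}. It says that $V\cong\Af^2\setminus\{h=0\}$, where $h$ is one of the following, with $a$ and $b$ coprime:
\begin{itemize}
\item[(i)] $x^ay^b+1$, with $a,b>1$;
\item[(ii)] $x^a(x^ly+p(x))^b+1$, with $a,l>0$, $b>1$, $\deg p<l$ and $p(0)\ne0$;
\item[(iii)] $a_0(x)y+a_1(x)$, with $a_0,a_1$ coprime, $\deg a_1<\deg a_0$, and $a_0$ having at least two distinct roots;
\item[(iv)] $x^a-y^b$, with $a,b>1$.
\end{itemize}
The fibrations are given by $h$, $h$, $x$ and $x^a/y^b$, respectively. In (iv) the type is $(\infty,a,b)$, so the weight exceeds $2$. In (iii) the weight is $1$, so (a) applies. In (i) and (ii) the weight is $3-1/\min(a,b)$, so only (ii) with $a=1$ remains. There the type is $(\infty,\infty)$ and $\{h=0\}\cong\Gm$. Hence $e(V)=1$, and (c) applies.
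\end{proof}

\section{Examples}

We first go through the cases left open in \cite[Section 5.3]{LY}.

\begin{example}
Under the $abc$ conjecture, \cite[Theorem 5]{LY} leaves five families of rational cuspidal curves with $\kbar=1$ whose complements can have dense integral points. Their weights, computed there, are at most $2$. So all five do have potentially dense integral points. For instance, the unicuspidal curve
\[
\big(((X^2Z+Y^3)Y+aX^4)^3-(X^2Z+Y^3)^4\big)/X^2=0,\qquad a\ne0,
\]
has type $(2,3,4)$, and our proof passes through the octahedral cover of $\pp^1$.
\end{example}

\begin{example}
Let $D$ be irreducible with $\kbar(V)=1$, and suppose that it has a point with at least three branches. A vertical component meets $\cE$ in at most two points, because every connected component of $\cE$ contains $H_1$ or $H_2$. So $D$ is horizontal, $\wt(D)<2$, and integral points are potentially dense. This includes the open quintics.
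\end{example}

\begin{example}
For any coprime polynomials $a_0\neq0$ and $a_1$, integral points on the complement of $a_0(x)y+a_1(x)=0$ in $\Af^2$ are potentially dense. The roots of $a_0$ may have any number and any multiplicities. This is Theorem \ref{units} with $s=1$. Together with case (ii) above, it covers the open unions of a line and a curve.
\end{example}

Both exceptional degrees in Theorem \ref{main} occur.

\begin{example}\label{exc}
On $\Af^2$ with coordinates $X,Y$, define new coordinates $x,y$ by either
\[
y=Y+(X+Y^2)^2,\quad x=y^2+X+Y^2,\qquad\text{or}\qquad y=Y+X^6,\quad x=y^2+y+X.
\]
Let $D$ be the closure in $\pp^2$ of the curve $(xy+1)^2=x^3$. It has degree $18$ or $30$, respectively. The pencil spanned by $(xy+1)^2$ and $x^3$ has degree $24$ or $36$, and one of its members is $D$ plus six times the line at infinity. It defines a $\Gm$-fibration of $V$ of type $(2,3,6)$.

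Every morphism $\Gm\to V$ is vertical, since otherwise we would obtain a nonconstant morphism from $\Gm$ to an elliptic curve. By the structure theorems recalled in \cite[Section 4]{LY}, this excludes $\kbar(V)\le0$. So $\kbar(V)=1$.
\end{example}

\section{Further Questions}

The ``if'' part of Conjecture \ref{conj} remains open for irreducible curves of type $(2,3,6)$, such as those of Example \ref{exc}, and for reducible curves of weight $2$ not covered by Theorem \ref{main}. In these cases the parameter $x$ of Lemma \ref{transfer} has to range over a finitely generated subgroup of $\Gm$ or of an elliptic curve. Such a set is far too sparse for Lemma \ref{sieve}. The basic question is whether Theorem \ref{units} remains true when $x$ is required to be an $S$-unit. Lemma \ref{one} gives a positive answer when $F$ has a single nonzero root.

It would also be interesting to extend Theorem \ref{torus} to nonsplit tori. By Lemma \ref{split} these do not occur for complements of plane curves, but they do occur for other affine surfaces with $\kbar=1$.

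\end{document}
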